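\documentclass[letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dtv}{d_{TV}}
\newcommand{\ff}[2]{\left[#1\right]_{#2}}
\newcommand{\dff}[2]{\left\llbracket #1\right\rrbracket_{#2}}
\newcommand{\umd}{\mathscr{G}_{n,d}}
\newcommand{\pmd}{\mathscr{P}_{n,d}}
\newcommand{\tmd}{\mathscr{T}_{n,d}}
\newcommand{\tsmd}{\mathscr{T}^{*}_{n,d}}
\newcommand{\Simple}{\textsc{Simple}}

\begin{document}

\title{Quantitative Small Subgraph Conditioning by Thinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johnson and Paquette proved that a random $d$-regular graph on $n$ vertices, with $d$ fixed or slowly growing, fails to be Hamiltonian with probability $O(n^{-1/3+\epsilon})$. They deduced this from a quantitative contiguity theorem. We give a short, self-contained proof of both results, which also improves the exponent $1/3$ to $1$. In the configuration model it covers all degrees $4\le d\le n$, and the new exponent is sharp for $d=4$. The proof uses inclusion--exclusion over a randomly thinned set of short cycles, and Laplace's method for a single integral.
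\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\umd$ be the \emph{uniform model}, the uniform distribution on simple $d$-regular graphs with $n$ labeled vertices; see~\cite{Wor99} for background. For large fixed $d$, such a graph was shown to be a.a.s.\ Hamiltonian by Bollob\'as~\cite{Bol83} and by Fenner and Frieze~\cite{FF84}. Robinson and Wormald~\cite{RW92,RW94} reached every fixed $d\ge3$ by inventing \emph{small subgraph conditioning}. Growing degrees were treated by other methods in~\cite{CFR02,KSVW01}. Johnson and Paquette~\cite{JP} then made small subgraph conditioning quantitative and obtained a polynomial rate of convergence. Our purpose is to give a much simpler proof of their theorem.

We work in the \emph{configuration model} $\pmd$ of~\cite{Bol80}. Each of the $n$ vertices owns $d$ \emph{prevertices}, where $nd$ is even, and $P$ is a uniformly random pairing of all the prevertices. Reading each pair as an edge gives a $d$-regular pseudograph. Conditioned on being simple, this pseudograph has law $\umd$. Write $H_n=H_n(P)$ for its number of Hamiltonian cycles.

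\begin{theorem}\label{thm:ham}
Fix $\epsilon>0$. Uniformly for $4\le d\le n$,
\[
\Pr_{\pmd}[H_n=0]=O(n^{-1+\epsilon}).
\]
If $d=d(n)\ge3$ and $d^2/\log n\to0$, then
\[
\Pr_{\umd}[H_n=0]=O(n^{-1+\epsilon}).
\]
\end{theorem}

This contains \cite[Theorem~1.1]{JP}, where both bounds are $O(n^{-1/3+\epsilon})$ and the first requires $d=n^{o(1)}$. The first bound must exclude $d=3$, because a cubic pseudograph with a loop is not Hamiltonian. Johnson and Paquette ask for the true rate of decay, and they note that \cite{CFR02} gives $O(n^{-2})$ for large $d$. For the configuration model with $d=4$ the answer is $n^{-1+o(1)}$; see Remark~\ref{rem:sharp}.

\subsection{Contiguity}

A \emph{cycle} will mean a set of disjoint pairs of prevertices whose edges form a cycle. Loops and double edges count as cycles of lengths $1$ and $2$. To sample from the \emph{planted model} $\tmd$, choose one of the possible Hamiltonian cycles uniformly, and then pair the other $n(d-2)$ prevertices uniformly. A pairing $P$ arises in $H_n(P)$ equally likely ways, so the density of $\tmd$ with respect to $\pmd$ is
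\[
f_n:=H_n/\E_{\pmd}H_n .
\]
Janson~\cite{Jan95} and Molloy, Robalewska, Robinson and Wormald~\cite{MRRW97} recognized that small subgraph conditioning proves \emph{contiguity} of such pairs of models. The next statement is \cite[Theorem~1.2]{JP}, with the range of degrees extended from about $n^{0.283}$ to $n$.

\begin{theorem}\label{thm:contig}
Let $4\le d=d(n)\le n$. For all sets of pairings $A_n$,
\[
\Pr_{\tmd}[A_n]\to0\iff\Pr_{\pmd}[A_n]\to0 .
\]
Moreover, $\dtv(\tmd,\pmd)=O(d^{-1/2})$.
\end{theorem}

For the quantitative version, let $\tsmd$ denote $\tmd$ conditioned on being simple. We regard both $\tsmd$ and $\umd$ as laws of pairings.

\begin{theorem}\label{thm:qcontig}
Fix $\epsilon>0$. Uniformly for $4\le d\le n$ and all sets of pairings $A$,
\[
\Pr_{\pmd}[A]=O\Bigl(n^{\epsilon}\Pr_{\tmd}[A]+n^{-1+\epsilon}\Bigr)
\qquad\text{and}\qquad
\Pr_{\tmd}[A]=O\Bigl(n^{\epsilon}\Pr_{\pmd}[A]+n^{-1+\epsilon}\Bigr).
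\]
Both bounds hold for $d=3$ if no pairing in $A$ has a loop. For $3\le d=o(\sqrt{\log n})$, they also hold with $\umd$ and $\tsmd$ in place of $\pmd$ and $\tmd$.
\end{theorem}

Thus a bound $O(n^{-\alpha})$ in one model gives $O(n^{-\min(\alpha,1)+\epsilon})$ in the other. In \cite[Theorem~1.3]{JP} this is proved with $\min(\alpha,1/3)$, for $d=n^{o(1)}$. Theorem~\ref{thm:ham} is the case $A=\{H_n=0\}$, since this event has probability zero in the planted model.

\subsection{Other applications}

Theorems~\ref{thm:ham}--\ref{thm:qcontig} all come from one approximation of $f_n$. Put
\[
q:=\frac1{d-1},\qquad L:=\lceil\log_2n\rceil,
\]
and let $X_k$ count the $k$-cycles of $P$. With the convention $0^0=1$, define
\begin{equation}\label{eq:Y}
h_r:=\sum_{\substack{k\le r\\ k\text{ odd}}}\frac1k\le1+\frac12\log r,
\qquad
Y_r:=e^{h_r}\prod_{\substack{k\le r\\ k\text{ odd}}}(1-2q^k)^{X_k}\in[0,e\sqrt r\,].
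\end{equation}
This is the finite form of Janson's product for the limit law of $f_n$~\cite{Jan95}. It also appears in~\cite[Section~5]{JP}.

\begin{theorem}\label{thm:L2}
Uniformly for $3\le d\le n$ and $1\le r\le L$,
\[
\E_{\pmd}(f_n-Y_r)^2=O\bigl(q^{r+1}+L^7/n\bigr).
\]
\end{theorem}

Taking $r=1$ recovers \cite[Theorem~1.4]{JP}.

\begin{corollary}\label{cor:lognorm}
If $d\to\infty$ and $d=n^{o(1)}$, then $\sqrt{d/2}\,\log f_n\Rightarrow N(0,1)$ under $\pmd$.
\end{corollary}

We do not revisit the last application in~\cite{JP}, which expresses $Y_r$ through eigenvalues.

\subsection{Small subgraph conditioning}

The usual method compares $f_n$ with its conditional expectation given the cycles of length at most $r$. To get a rate, Johnson and Paquette estimate the point probabilities of this whole cycle process in both models, using switching couplings, a multiplicative form of Stein's method and log-Sobolev tail bounds. Their error is about $(d-1)^{2r}/n$, and ignoring the longer cycles costs about $(d-1)^{-r}$. Balancing the two gives the exponent $1/3$.

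We compare $f_n$ with $Y_r$ directly. Since $f_n$ is the density of $\tmd$,
\begin{equation}\label{eq:square}
\E_{\pmd}(f_n-Y_r)^2=\E_{\pmd}f_n^2-2\,\E_{\tmd}Y_r+\E_{\pmd}Y_r^2,
\end{equation}
so only three numbers have to be computed. Explicit functions of subgraph counts have been used in place of conditioning before, in dense models, by Abbe, Li and Sly~\cite{ALS21} and by Chin~\cite{Chi24}.

The simplification comes from the following observation. Mark each cycle of odd length $k\le r$ independently with probability $2q^k$. Then $e^{-h_r}Y_r$ is the probability, given $P$, that nothing is marked. The cycles of length at most $L$ are numerous and overlap heavily. But only $O(\log\log n)$ of them are marked on average, and the marked ones are disjoint except with probability $O(n^{-1+\epsilon})$. The classical inclusion--exclusion argument for short cycles~\cite{Bol80} therefore evaluates the last two terms of \eqref{eq:square}.

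\subsection{Quantitative estimates}

The approximate mean of $X_k$ is
\[
\lambda_k:=\frac{(d-1)^k}{2k}\quad\text{in }\pmd,
\qquad\qquad
\lambda_k:=\frac{(d-1)^k+(-1)^k-1}{2k}\quad\text{in }\tmd .
\]

\begin{proposition}\label{prop:poisson}
Let $K\ge1$, and let $p_1,\dots,p_L\in[0,1]$ satisfy $p_k\le Kq^k$. Draw $P$ from either model, and mark each of its cycles of length $k\le L$ independently with probability $p_k$. Let $N$ be the number of marked cycles, and set
\[
\mu:=\sum_{k\le L}p_k\lambda_k,\qquad \eta:=Ke^{\mu}L^5/n .
\]
If $\mu\le L/6$, then
\begin{align}
\Pr[N=0]=\E\prod_{k\le L}(1-p_k)^{X_k}&=e^{-\mu}+O(\eta),\label{eq:void}\\
\Pr[N\ge j]&\le\mu^j/j!+O(\eta)\qquad(1\le j\le L).\label{eq:tail}
\end{align}
\end{proposition}

The first term of \eqref{eq:square} is handled by the next bound.

\begin{proposition}\label{prop:variance}
Uniformly for $3\le d\le n$,
\[
\E_{\pmd}f_n^2\le\frac d{d-2}+O\Bigl(\frac1n\Bigr).
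\]
\end{proposition}

For fixed $d$, the limit $d/(d-2)$ is due to Frieze, Jerrum, Molloy, Robinson and Wormald~\cite{FJMRW96}. Adler and Haber~\cite{AH26} recently treated the related second moment for weighted $2$-factors, through an exact double sum. In~\cite{JP} an error $d^{O(1)}/\sqrt n$ is obtained by comparison with a Markov chain, a size-bias coupling and Stein's method for normal approximation. We start from the same transfer matrix as~\cite{JP}, but we sum the resulting series exactly with Euler's beta integral.

\subsection{Organization}

Section~\ref{sec:tools} contains one counting formula, which serves both propositions. They are proved in Sections~\ref{sec:poisson} and~\ref{sec:variance}, and the theorems are deduced in Section~\ref{sec:main}. None of the results cited above is used in the proofs.

\subsection{Notation}

We always assume that $3\le d\le n$ and that $n$ is sufficiently large. Implied constants are absolute, except that they may depend on $\epsilon$ where it appears, and on the sequence $d(n)$ in statements about $\umd$. We write $\ff am=a(a-1)\cdots(a-m+1)$ and $\dff am=(a-1)(a-3)\cdots(a-2m+1)$. A uniform pairing of $a$ points contains $m$ given disjoint pairs with probability $1/\dff am$. Cycles are called \emph{disjoint} if they have no vertex in common, and $|\alpha|$ is the length of a cycle $\alpha$.

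\section{Supporting tools}\label{sec:tools}

A rooted, directed cycle is specified by listing its vertices and choosing an entry and an exit prevertex at each. Hence the number of possible sequences of disjoint cycles with lengths $k_1,\dots,k_j$ is
\begin{equation}\label{eq:count}
\ff ns\prod_{i=1}^j\frac{(d(d-1))^{k_i}}{2k_i},\qquad s=k_1+\dots+k_j .
\end{equation}
In particular, there are $T:=(n-1)!\,(d(d-1))^n/2$ possible Hamiltonian cycles. Define the transfer matrix
\[
M(x):=\begin{pmatrix}(d-3)x&1\\2(d-2)x&1\end{pmatrix}.
\]
It has trace $1+(d-3)x$ and determinant $-(d-1)x$, so $M(1)$ has eigenvalues $d-1$ and $-1$.

\begin{lemma}\label{lem:exact}
Let $S$ be a union of disjoint cycles with lengths $k_1,\dots,k_j$ and total length $s$. Write
\[
\prod_{i=1}^j\bigl(\tr M(x)^{k_i}-1\bigr)=\sum_mw_mx^m .
\]
Then $w_m\ge0$, and $w_m>0$ only if $m\le s$ and $2m\le n(d-2)$. Summing over these $m$,
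\[
\Pr_{\tmd}[S\subseteq P]=\frac{\mathbf 1\{S\text{ is a Hamiltonian cycle}\}}{T}
+\frac1{(d(d-1))^s}\sum_m\frac{(d-2)^mw_m}{\ff{n-1}{s-m}\dff{n(d-2)}m}.
\]
\end{lemma}

\begin{proof}
Let $C$ be the planted cycle. We have $S\subseteq P$ exactly when the pairs of $S\setminus C$ avoid the prevertices of $C$ and appear in the pairing of the other $n(d-2)$ prevertices. The possibility $C=S$ gives the first term. Otherwise $C$ omits at least one pair from each cycle of $S$.

Color the omitted pairs red and the rest of $S$ blue. We count the cycles $C$ that give a fixed coloring with $m$ red pairs. Deleting the red pairs cuts $S$ into $m$ paths, some of which may be single vertices. Together with the vertices outside $S$, this makes $n-s+m$ pieces. A directed $C$ is given by a cyclic order of the pieces, and an entry and an exit prevertex for each piece, neither of them used by $S$. The number of choices of entry and exit is
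\begin{itemize}
\item $d(d-1)$ for a vertex outside $S$;
\item $(d-2)(d-3)$ for a single vertex of $S$;
\item $2(d-2)^2$ for a path with at least one edge.
\end{itemize}

Orient each cycle of $S$. Give a red pair the weight $(d-3)x$ if its predecessor is red, and $2(d-2)x$ if its predecessor is blue. Give each blue pair the weight $1$. Then the colorings of a $k$-cycle that are not all blue have total weight $\tr M(x)^k-1$. Each of the $m$ paths is followed by exactly one red pair, so the number of admissible $C$ with $m$ red pairs is
\[
\tfrac12(n-s+m-1)!\,(d(d-1))^{n-s}(d-2)^mw_m .
\]
If such a $C$ exists, the $2m$ red prevertices lie among the $n(d-2)$ that it does not use. Dividing by $T$ and multiplying by $1/\dff{n(d-2)}m$ gives the formula.
\end{proof}

\begin{corollary}\label{cor:short}
If $s\le L^2$, then in either model
\[
\Pr[S\subseteq P]=\bigl(1+O(L^4/n)\bigr)\prod_{i=1}^j\frac{2k_i\lambda_{k_i}}{(nd(d-1))^{k_i}} .
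\]
\end{corollary}

\begin{proof}
In $\pmd$ the probability is $1/\dff{nd}s=(nd)^{-s}(1+O(s^2/n))$. In $\tmd$, the denominators in the sum of Lemma~\ref{lem:exact} equal $n^s(d-2)^m(1+O(s^2/n))$. The $w_m$ are nonnegative, and they add up to $\prod_i\bigl((d-1)^{k_i}+(-1)^{k_i}-1\bigr)$.
\end{proof}

\section{Poisson approximation}\label{sec:poisson}

\subsection{Overlapping cycles}

Up to one factor of $q$, the weight $q^k$ is the probability that a non-backtracking random walk follows a given $k$-cycle. This lets us bound overlaps without classifying their shapes.

\begin{lemma}\label{lem:overlap}
In either model, let $S$ be a union of disjoint cycles of total length $s\le L^2$, with $\Pr[S\subseteq P]>0$. Then
\[
\E\Bigl[\sum_\alpha q^{|\alpha|}\Bigm|S\subseteq P\Bigr]=O(L^5/n),
\]
where $\alpha$ ranges over the cycles of $P$ of length at most $L$ that share a vertex with $S$ and are not cycles of $S$.
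\end{lemma}

\begin{proof}
Suppose that a set $F$ of at most $n/10$ pairs of $P$ has been revealed, and let $a$ be a prevertex not covered by $F$. We claim that the partner of $a$ lies at any given vertex with conditional probability $O(1/n)$. In $\pmd$ this probability is at most $d/(nd-2|F|-1)$. In $\tmd$, condition also on which prevertices the planted cycle uses. Call these blue and the others red. If $a$ is red, the probability is at most $(d-2)/(n(d-2)-2|F|-1)$. Suppose that $a$ is blue. The blue pairs of $F$ divide the vertices into at least $n-|F|$ paths, counting single vertices, and each path has two uncovered blue prevertices. By symmetry, the partner of $a$ is uniform among those on the paths not containing $a$. So the probability is at most $1/(n-|F|-1)$, and the claim follows.

Now condition on $S\subseteq P$. There are $s(d-2)$ prevertices that lie at vertices of $S$ and are not covered by $S$. Every $\alpha$ in the sum uses one of them, since otherwise it would have to follow a cycle of $S$ all the way around. Fix such a prevertex $a$, and start a walk there. In each step the walk crosses the pair containing its current prevertex, and then moves to a uniform choice among the other $d-1$ prevertices at the vertex reached. Let $B$ be the event that one of the first $L$ steps arrives at a vertex of $S$ or at a vertex already visited. Up to the first such arrival, each step reveals a new pair. The claim therefore gives
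\[
\Pr[B\mid S\subseteq P]=O\bigl(L(s+L)/n\bigr)=O(L^3/n).
\]
Given $P$ and a cycle $\alpha\subseteq P$ using $a$, the first $|\alpha|$ steps trace $\alpha$ with probability $q^{|\alpha|-1}$. These events are mutually exclusive, and each implies $B$ if $|\alpha|\le L$. So the cycles using $a$ contribute at most $q\Pr[B\mid P]$ to the sum. Take expectations and add over $a$, noting that $s(d-2)q\le L^2$.
\end{proof}

\subsection{Inclusion--exclusion}

\begin{proof}[Proof of Proposition~\ref{prop:poisson}]
Call a set of at most $L$ pairwise disjoint marked cycles a \emph{packing}. Let $N_j$ be the number of packings with $j$ cycles, so that $N_0=1$. By \eqref{eq:count} and Corollary~\ref{cor:short},
\begin{equation}\label{eq:Nj}
\E N_j=\frac{1+O(L^4/n)}{j!}\sum_{k_1,\dots,k_j\le L}\ \prod_{i=1}^jp_{k_i}\lambda_{k_i}
=\bigl(1+O(L^4/n)\bigr)\frac{\mu^j}{j!}\qquad(j\le L).
\end{equation}
Let $D$ count the pairs $(S,\alpha)$ in which $S$ is a packing and $\alpha\notin S$ is a marked cycle sharing a vertex with $S$. The marks are independent and $p_k\le Kq^k$, so Lemma~\ref{lem:overlap} gives
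\[
\E D=O(KL^5/n)\sum_{j\le L}\E N_j=O(\eta).
\]
If $D=0$, the marked cycles are pairwise disjoint. Hence $\Pr[N\ge j]\le\E N_j+\E D$, which proves \eqref{eq:tail}.

For \eqref{eq:void} we use the inequality
\begin{equation}\label{eq:sieve}
\Bigl|\mathbf 1\{N=0\}-\sum_{j=0}^L(-1)^jN_j\Bigr|\le N_L+D .
\end{equation}
Its left side vanishes if $N=0$. Otherwise, fix a marked cycle $\alpha$, and cancel each packing that contains $\alpha$ against the packing obtained by removing $\alpha$. A packing that survives either has $L$ cycles, or meets $\alpha$ without containing it. This proves \eqref{eq:sieve}.

Now take expectations in \eqref{eq:sieve} and apply \eqref{eq:Nj}. The relative errors contribute $O(e^\mu L^4/n)$ in total. Both $\E N_L$ and the remainder of the Taylor series for $e^{-\mu}$ are $O(\mu^L/L!)$, and $\mu^L/L!\le(e\mu/L)^L\le2^{-L}\le1/n$.
\end{proof}

\section{Variance calculation}\label{sec:variance}

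In this section we write
\[
b:=\frac{d-2}2,\qquad \rho:=\frac{d-2}d=\frac b{b+1}=\frac{1-q}{1+q}\in\Bigl[\frac13,1\Bigr).
\]

\subsection{An integral formula}

We have $\E_{\pmd}f_n^2=\E_{\tmd}H_n/\E_{\pmd}H_n$. For $1\le m\le bn$, Euler's beta integral gives
\[
\int_0^\infty\frac{x^{m-1}\,dx}{(1+x/b)^{bn+1/2}}
=\frac{b^m\,\Gamma(m)\,\Gamma(bn+\frac12-m)}{\Gamma(bn+\frac12)}
=\frac{(d-2)^m(m-1)!}{\dff{n(d-2)}m}.
\]
Summing Lemma~\ref{lem:exact} over the $T$ possible Hamiltonian cycles, we obtain
\begin{equation}\label{eq:planted}
\E_{\tmd}H_n=1+\frac12\sum_{m\ge1}w_m\frac{(d-2)^m(m-1)!}{\dff{n(d-2)}m}
=1+\frac12\int_0^\infty\frac{\tr M(x)^n-1}{(1+x/b)^{bn+1/2}}\,\frac{dx}x .
\end{equation}
For the denominator, use $\dff{nd}n=2^n\Gamma(bn+n+\frac12)/\Gamma(bn+\frac12)$ and Stirling's formula, which gives $\Gamma(z+\frac12)=\sqrt{2\pi}\,(z/e)^z(1+O(1/z))$. The result is
\begin{equation}\label{eq:mean}
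\E_{\pmd}H_n=\frac T{\dff{nd}n}=\bigl(1+O(1/n)\bigr)\sqrt{\frac\pi{2n}}\,\Bigl(\frac{d-1}{(1+1/b)^b}\Bigr)^n .
\end{equation}
This grows exponentially: the base is $2/\sqrt3$ for $d=3$, and at least $3/e$ for $d\ge4$.

For $x>0$, the eigenvalues of $qM(x)$ are the roots of
\begin{equation}\label{eq:char}
t(t-q)=x\bigl((1-2q)t+q\bigr).
\end{equation}
One root $t=t(x)$ exceeds $q$, and $t(1)=1$. The other is $-u$, where
\begin{equation}\label{eq:u}
0<u=t-q-(1-2q)x\le t-q .
\end{equation}
Dividing \eqref{eq:planted} by \eqref{eq:mean} now gives
\begin{equation}\label{eq:integral}
\E_{\pmd}f_n^2=O(1/n)+\bigl(1+O(1/n)\bigr)\sqrt{\frac n{2\pi}}\int_0^\infty\theta(x)g(x)e^{n\varphi(x)}\,dx,
\end{equation}
where
\[
\varphi(x):=\log t-b\log\frac{b+x}{b+1},\qquad
g(x):=\frac1{x\sqrt{1+x/b}},\qquad
\theta(x):=1+\Bigl(-\frac ut\Bigr)^n-\Bigl(\frac qt\Bigr)^n .
\]

\subsection{Laplace's method}

\begin{lemma}\label{lem:phase}
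We have $\varphi(1)=\varphi'(1)=0$ and $\varphi''(1)=-\rho^3$. The function $\varphi$ increases on $(0,1]$ and decreases on $[1,\infty)$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:char} twice at $x=t=1$ gives $(1+q)t'=1-q$ and $(1+q)t''=2t'(1-2q-t')$. Thus $t'(1)=\rho$ and $t''(1)=-\rho(1-\rho)^2$. It follows that $\varphi'(1)=\rho-\rho=0$ and
\[
\varphi''(1)=-\rho(1-\rho)^2-\rho^2+\rho(1-\rho)=-\rho^3 .
\]
The inverse of $t(x)$ is $\xi(t)=t(t-q)/((1-2q)t+q)$, for $t>q$. If $d=3$, then $\xi(t)=2t^2-t$. If $d\ge4$, then $\xi$ is an affine function plus a positive multiple of $1/((1-2q)t+q)$, because its numerator is positive at the pole. In both cases $\xi''>0$ on $(q,\infty)$. Also $\xi'>0$ there, since $\xi(q)=0<\xi(t)$. Hence $\varphi'(\xi(t))=1/(t\xi')-b/(b+\xi)$ has the sign of
\[
\psi(t):=b+\xi-bt\xi' .
\]
The derivative $\psi'=(1-b)\xi'-bt\xi''$ is negative for $d\ge4$, as then $b\ge1$, and it equals $-1/2$ for $d=3$. Since $\psi(1)=0$, the lemma follows.
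\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:variance}]
We first check uniformity in $d$. On the compact rectangle $\frac12\le x\le\frac32$, $0\le q\le\frac12$, the functions $t$, $\varphi$ and $g$ are smooth in $(x,q)$. Indeed, the discriminant of \eqref{eq:char} is at least $(q+(1-2q)x)^2\ge1/4$, while
\[
\frac1b=\frac{2q}{1-q}\qquad\text{and}\qquad b\log\frac{b+x}{b+1}=\int_1^x\frac{dz}{1+z/b}.
\]
So these functions and their first four derivatives in $x$ are bounded on the rectangle by an absolute constant. Since $\varphi''(1)\le-1/27$, there is an absolute $\delta\in(0,\frac12]$ such that
\[
\varphi(1+y)\le-cy^2\quad\text{for }|y|\le\delta,\qquad\text{where }c:=1/100 .
\]

Suppose that $|x-1|>\delta$. Then $\varphi(x)\le-c\delta^2$ by Lemma~\ref{lem:phase}. We always have $\theta\le2$. Also $t>q\ge1/n$, and \eqref{eq:char} gives $t-q\le2x$. So by \eqref{eq:u},
\[
\theta\le n(1-q/t)+u/t\le(n+1)(t-q)/t=O(n^2x).
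\]
Since $\int_0^\infty\min(x,1)g(x)\,dx\le1+2\sqrt b$, this range contributes $O(n^{5/2}e^{-c\delta^2n})$ to the integral in \eqref{eq:integral}.

Now let $x=1+y$ with $|y|\le\delta$. Here $t=O(1)$ and $u\le t-\frac12$ by \eqref{eq:u}, so $\theta\le1+O(1/n)$. Taylor's theorem and the bound $|e^z-e^{z_0}(1+z-z_0)|\le(z-z_0)^2e^{\max(z,z_0)}$ give
\[
g(x)e^{n\varphi(x)}=e^{-n\rho^3y^2/2}\Bigl(g(1)+g'(1)y+\frac n6g(1)\varphi'''(1)y^3\Bigr)
+O\bigl((y^2+ny^4+n^2y^6)e^{-cny^2}\bigr).
\]
Over $[-\delta,\delta]$ the odd terms integrate to zero, and the error term integrates to $O(n^{-3/2})$. As $g(1)=\sqrt\rho$, the whole integral in \eqref{eq:integral} is at most
\[
\sqrt\rho\,\sqrt{\frac{2\pi}{n\rho^3}}+O(n^{-3/2}).
\]
Therefore $\E_{\pmd}f_n^2\le1/\rho+O(1/n)$.
\end{proof}

\section{Main results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:L2}]
Let $v_r$ be the sum of $2q^k/k$ over odd $k\le r$. The full series sums to $\log\frac{1+q}{1-q}=\log\frac d{d-2}$, so
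\[
\frac d{d-2}-e^{v_r}=O(q^{r+1}).
\]
We apply \eqref{eq:void} twice, marking only cycles of odd length $k\le r$. In $\tmd$ take $p_k=2q^k$, which gives $\mu=h_r-v_r$. In $\pmd$ take $p_k=1-(1-2q^k)^2$, which gives $\mu=2h_r-v_r$. In both cases we may take $K=4$, and $\mu\le2h_r\le2+\log L$, so $\eta=O(L^6/n)$. Multiplying by $e^{h_r}$ and $e^{2h_r}$ respectively, we get
\[
\E_{\tmd}Y_r=e^{v_r}+O(L^7/n),\qquad \E_{\pmd}Y_r^2=e^{v_r}+O(L^7/n).
\]
Substitute these and Proposition~\ref{prop:variance} into \eqref{eq:square}.
\end{proof}

To transfer probabilities between the models we split into cases as in \cite[Section~5]{JP}. The required lower tail of $Y_r$ comes from the marking once more.

\begin{lemma}\label{lem:transfer}
Let $1\le r,j\le L$ and $\Delta:=2^{-r}+L^7/n$. For every set of pairings $A$,
\begin{equation}\label{eq:up}
\Pr_{\tmd}[A]=O\Bigl(\sqrt r\,\Pr_{\pmd}[A]+\Delta\Bigr).
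\end{equation}
If $d\ge4$, or if no pairing in $A$ has a loop, then also
\begin{equation}\label{eq:down}
\Pr_{\pmd}[A]=O\Bigl(8^j\Pr_{\tmd}[A]+64^j\Delta+(eh_r/j)^j\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Y} we have $f_n\le e\sqrt r+1+(f_n-Y_r)^2$. Integrating over $A$ and using Theorem~\ref{thm:L2} proves \eqref{eq:up}.

For \eqref{eq:down}, note that every pairing satisfies at least one of
\[
f_n\ge8^{-j}/2,\qquad |f_n-Y_r|\ge8^{-j}/2,\qquad Y_r\le8^{-j}.
\]
Under $\pmd$, the part of $A$ where the first holds has probability at most $2\cdot8^j\Pr_{\tmd}[A]$. The second has probability $O(64^j\Delta)$ by Theorem~\ref{thm:L2}.

For the third, mark the cycles of odd length $k\le r$ with probability $2q^k$, so that $\mu=h_r$. If $P\in A$, our hypothesis ensures that each cycle of $P$ is marked with probability at most $2/3$. We have $(1-p/2)^3\le1-p$ on $[0,2/3]$, since this holds at both endpoints and the left side is convex. Multiplying over the cycles of $P$ gives
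\[
\E[2^{-N}\mid P]^3\le\Pr[N=0\mid P]\le Y_r .
\]
So if $P\in A$ and $Y_r\le8^{-j}$, Markov's inequality gives $\Pr[N\le j-1\mid P]\le2^{j-1}2^{-j}=1/2$. By \eqref{eq:tail},
\[
\Pr_{\pmd}\bigl[A\cap\{Y_r\le8^{-j}\}\bigr]\le2\Pr[N\ge j]\le2(eh_r/j)^j+O(L^6/n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contig}]
If $\Pr_{\pmd}[A_n]\to0$, apply \eqref{eq:up}, letting $n\to\infty$ and then $r\to\infty$. If $\Pr_{\tmd}[A_n]\to0$, apply \eqref{eq:down} with $j$ fixed and $r=7j$. This gives
\[
\limsup_{n\to\infty}\Pr_{\pmd}[A_n]=O\bigl(2^{-j}+(eh_{7j}/j)^j\bigr),
\]
which tends to $0$ as $j\to\infty$. Finally, by Proposition~\ref{prop:variance},
\[
2\dtv(\tmd,\pmd)=\E_{\pmd}|f_n-1|\le\bigl(\E_{\pmd}f_n^2-1\bigr)^{1/2}=O(d^{-1/2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:qcontig} and~\ref{thm:ham}]
We may assume that $\epsilon<1$. In Lemma~\ref{lem:transfer} take $r=L$ and $j=\lceil\frac\epsilon2\log_{64}n\rceil$. Then $\Delta=O(L^7/n)$ and $64^j=O(n^{\epsilon/2})$. Also $(eh_r/j)^j=O(1/n)$, because $j$ has order $\log n$ and $h_r/j\to0$. This proves the assertions of Theorem~\ref{thm:qcontig} about $\pmd$ and $\tmd$, including the case $d=3$.

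Now let $3\le d=o(\sqrt{\log n})$, and let $\Simple=\{X_1=X_2=0\}$. Apply \eqref{eq:void} with $p_1=p_2=1$, all other $p_k=0$, and $K=(d-1)^2$. In either model $\mu\le d^2/4=o(\log n)$, so
\[
\Pr[\Simple]=e^{-\mu}+O(n^{-1+o(1)})=n^{-o(1)} .
\]
Apply the bounds already proved to $A\cap\Simple$, with $\epsilon/2$ in place of $\epsilon$. Conditioning on $\Simple$ changes the probability of this event by a factor $n^{o(1)}$ in each model, so the assertions about $\umd$ and $\tsmd$ follow. Taking $A=\{H_n=0\}$ gives Theorem~\ref{thm:ham}.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $d=4$. A vertex with two loops is cut off from the rest of the graph, so Bonferroni's inequality gives
\[
\Pr_{\mathscr P_{n,4}}[H_n=0]\ge\frac{3n}{\dff{4n}2}-\binom n2\frac9{\dff{4n}4}=\frac3{16n}+O(n^{-2}).
\]
Hence the exponent $1$ cannot be increased in the first bound of Theorem~\ref{thm:ham}, or in the first bound of Theorem~\ref{thm:qcontig}.
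\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:lognorm}]
Let $\lambda=(d-1)/2$ and fix $j$. The number of sequences of $j$ loops on distinct prevertices lies between $\ff nj\binom d2^j$ and $n^j\binom d2^j$. So $\E\ff{X_1}j=\lambda^j(1+O(j^2/n))$. Since $\lambda=n^{o(1)}$, each moment of $(X_1-\lambda)/\sqrt\lambda$ is within $o(1)$ of the corresponding moment for a Poisson variable of mean $\lambda$. As $\lambda\to\infty$, the method of moments gives $(X_1-\lambda)/\sqrt\lambda\Rightarrow N(0,1)$. Now
\[
\log Y_1=1+X_1\log(1-1/\lambda)=(\lambda-X_1)/\lambda+O(X_1/\lambda^2),
\]
so $\sqrt\lambda\log Y_1\Rightarrow N(0,1)$, and $Y_1\to1$ in probability. Theorem~\ref{thm:L2} gives $\lambda\,\E(f_n-Y_1)^2\to0$. Hence $\sqrt\lambda\,(\log f_n-\log Y_1)\to0$ in probability.
\end{proof}

\end{document}
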